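\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathAlphabet{\mathbbold}{U}{bbold}{m}{n}
\newcommand{\zero}{\mathbbold{0}}
\newcommand{\unit}{\mathbbold{1}}
\newcommand{\smax}{\mathbb{S}_{\max}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\psd}{\mathsf{TPSD}}
\newcommand{\pd}{\mathsf{TPD}}
\newcommand{\bal}{\mathrel{\nabla}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bc}{\mathbf{c}}
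\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sv}{sv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Exact Signed Valuations of Eigenpairs of Positive Semidefinite and Symmetric Matrices over Valued Ordered Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the signed valuations that an eigenpair of a positive (semi)definite matrix over a real closed valued field can have, given the signed valuations of the entries. The answer is a bottleneck path criterion that can be checked in cubic time. Akian, Gaubert, Kiani and Tavakolipour obtained these valuations assuming strict tropical definiteness, a simple tropical eigenvalue, and genericity. Our criterion needs none of these assumptions. We also solve the same problem for symmetric matrices with no positivity condition, and extend to them both the eigenvalue theorem and the generic eigenvector theorem of these authors. Finally, we show that prescribing two eigenvectors at once is NP-hard, and that prescribing three eigenvectors, or the whole spectrum, is hard for the existential theory of the reals.
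\end{abstract}

\section{Introduction}

\subsection{Motivation}

The signed valuation of a real Puiseux series consists of its sign and its leading exponent. It lies in the symmetrized tropical semiring $\smax$, for which we refer to \cite{BCOQ,AGT}. A symmetric matrix with signed valuation $A$ is called a \emph{lift} of $A$. We ask which signed valuations the eigenvalues and eigenvectors of the lifts of $A$ can have.

Yu \cite{Yu} and, in the signed setting, Akian, Allamigeon, Gaubert and Sergeev \cite{AAGS} described the matrices that have a positive semidefinite lift. These are the tropical positive semidefinite ($\psd$) matrices, which have a nonnegative diagonal and satisfy $a_{ij}^2\le a_{ii}a_{jj}$. Akian, Gaubert, Kiani and Tavakolipour \cite{AGKT} studied our question for tropical positive definite ($\pd$) matrices, for which the inequalities are strict. They proved that the signed valuations of the eigenvalues of any lift are the diagonal entries of $A$. If a diagonal entry $\gamma$ occurs only once, they showed that the signed valuation of the eigenvector balances a column of the adjugate of $\gamma I\ominus A$. Generically this column is signed, and then it determines the signed valuation.

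Several cases remain outside this theorem. Strict tropical definiteness fails for positive definite matrices as simple as $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. The eigenvectors attached to a repeated diagonal entry are not described. For nongeneric $A$, the balance condition is necessary but not sufficient (Example~\ref{ex:box}). Indefinite matrices are not considered.

Other works treat neighbouring questions. Akian, Bapat and Gaubert \cite{ABG} obtained the valuations of eigenvalues when the leading coefficients of the lift are generic. Usevich and Barthelm\'e \cite{UB} compute limiting eigenvectors of a given symmetric family from Schur complements. Al Ahmadieh, Cai and Yu \cite{ACY} described the real and positive tropicalizations of the variety of singular symmetric matrices, in which no kernel vector is prescribed and no semidefiniteness is required. Tropical spectrahedra were described under a genericity condition in \cite{AGS}. More recently, Kiani and Tavakolipour \cite{KT} studied the unsigned tropical characteristic polynomial of a symmetric matrix, and Saeidi Dahaki and Manjegani \cite{SM} characterized, through leading coefficients, the totally nonnegative lifts whose eigenvalues have the tropically predicted valuations.

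\subsection{Main results}

Our main result, Theorem~\ref{th:psd}, is a necessary and sufficient condition for a pair $(\gamma,v)$ to be the signed valuation of an eigenpair of a positive semidefinite, or positive definite, lift of $A$. It holds for every $\psd$ matrix $A$, so it covers every positive semidefinite matrix over the field. The tropical equation $Av\bal\gamma v$ says that each term in a row is compensated by a term of opposite sign. Our condition requires in addition that the indices of the two terms be joined by a path of large enough capacity in a graph built from $A$, $\gamma$ and $v$.

Theorem~\ref{th:sym} gives the corresponding criterion for all symmetric lifts of an arbitrary symmetric matrix. For $\pd$ matrices the answer takes its simplest form: the signed valuations of eigenpairs of lifts are exactly the solutions of $Av\bal\gamma v$, with no simplicity or genericity assumption (Corollary~\ref{cor:pd}).

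We then remove positivity from the two statements of \cite{AGKT} that hold for all lifts simultaneously. Theorem~\ref{th:count} characterizes the symmetric matrices $A$ that determine the signed valuations of the spectrum, and computes these, with multiplicities, from optimal assignments. Theorem~\ref{th:generic} shows that a generic symmetric matrix also determines the signed valuations of the eigenvectors.

Our criteria concern one eigenpair at a time, and one would like a joint description of all of them. Theorem~\ref{th:hard} shows that no such description can be checked in polynomial time unless $\mathrm P=\mathrm{NP}$. This is so already for two eigenvectors of a $\pd$ matrix with distinct diagonal entries.

\medskip
Section~\ref{sec:def} fixes the notation and recalls the results of \cite{AGKT}. Sections~\ref{sec:psd} and~\ref{sec:sym} treat eigenpairs of positive semidefinite and symmetric lifts. Section~\ref{sec:all} deals with the spectral data common to all lifts, and Section~\ref{sec:hard} with complexity.

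\section{Definitions and elementary properties}\label{sec:def}

\subsection{Signed valuations and the semiring $\smax$}

Throughout, $\cL$ is a real closed field with a nontrivial valuation $\val:\cL\to\Gamma\cup\{\zero\}$. The value group $\Gamma$ is divisible. We write it multiplicatively, with unit $\unit$, and $\zero=\val(0)$ is smaller than all its elements. We use the max convention and assume that the valuation is convex: $0\le x\le y$ implies $\val(x)\le\val(y)$. We set $\cO=\{x:\val(x)\le\unit\}$, and call $x$ a \emph{unit} if $\val(x)=\unit$. Nonzero rational numbers are units. By Tarski's principle, the spectral theorem, the Courant--Fischer theorem and Cauchy interlacing hold over $\cL$, and the signature is constant along any segment of nonsingular symmetric matrices.

The semiring $\smax$ consists of $\zero$ and, for each $c\in\Gamma$, a positive element $c$, a negative element $\ominus c$ and a balanced element $c^\circ$, all of modulus $c$. The modulus of $a$ is written $|a|$. In a product, moduli and signs multiply, and a balanced factor makes the product balanced. In a sum $\oplus$, only the terms of maximal modulus matter. If they are all equal, the sum is their common value, and otherwise it is the balanced element of that modulus. We regard $\zero$ as both signed and balanced. We denote by $\smax^\oplus$ the set of positive or zero elements and by $\smax^\vee$ the set of signed (positive, negative or zero) elements. The latter is totally ordered in the same way as the real line. We write $a\bal b$ if $a\ominus b$ is balanced. Matrix products, determinants and adjugates are given by the usual formulas.

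The \emph{signed valuation} is $\sv(x)=\sgn(x)\val(x)\in\smax^\vee$, where $\sgn(x)\in\{\unit,\ominus\unit,\zero\}$. It is surjective, multiplicative and nondecreasing. We apply it entrywise, and call $x$ a \emph{lift} of $\sv(x)$. \emph{Lifts of symmetric matrices are always required to be symmetric.} We say that $x\in\cL$ \emph{conforms} to $a\in\smax^\vee$ if $x=0$, or if $x$ has the sign of $a$ and $\val(x)\le|a|$.

\begin{property}\label{pr:sum}
Let $x_1,\dots,x_m\in\cL$.
\begin{enumerate}
\item[(a)] If $\bigoplus_k\sv(x_k)$ is signed, it equals $\sv(\sum_kx_k)$. In particular, a sum of elements conforming to $a$, one of which lifts $a$, is a lift of $a$.
\item[(b)] If $\val(\sum_kx_k)<\val(x_i)$, then some $x_k$ has sign opposite to $x_i$ and $\val(x_k)\ge\val(x_i)$.
\item[(c)] Signed elements $a_1,\dots,a_m$ have lifts with sum $0$ if and only if $\bigoplus_ka_k\bal\zero$.
\end{enumerate}
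\end{property}

\begin{proof}
By convexity, terms of the same sign cannot cancel. This gives (a), which implies (b) and the necessity in (c). For the sufficiency, choose for each $a_i\ne\zero$ a lift $\mathbf a_i$ and an index $k$ such that $a_k$ has the opposite sign and $|a_k|\ge|a_i|$. By (a), the sum of the vectors $\mathbf a_i(e_i-e_k)$ lifts $(a_1,\dots,a_m)$.
\end{proof}

In the numerical examples and in Section~\ref{sec:hard}, $\cL$ is the field of real Puiseux series in a large parameter $t$. There we write $\Gamma=\mathbb Q$ additively, so that $\val(t^s)=s$ and $\unit=0$.

\subsection{Tropical positive definite matrices and their eigenvectors}

A symmetric matrix $A=(a_{ij})\in(\smax^\vee)^{n\times n}$ is $\psd$ if $a_{ii}\ge\zero$ for all $i$ and $a_{ij}^2\le a_{ii}a_{jj}$ for all $i\ne j$. It is $\pd$ if all these inequalities are strict. Every lift of a $\pd$ matrix is positive definite, since the diagonal term dominates each principal minor.

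An \emph{$\smax$-eigenvalue} of $A$ is an element $\gamma\in\smax^\vee$ with $\det(\gamma I\ominus A)\bal\zero$. An \emph{$\smax$-eigenvector} for $\gamma$ is a nonzero vector $v\in(\smax^\vee)^n$ with $Av\bal\gamma v$. By Property~\ref{pr:sum}(c), the signed valuation of an eigenpair of a lift of $A$ consists of an $\smax$-eigenvalue and an $\smax$-eigenvector. The result that we extend is the following.

\begin{theorem}[{\cite[Theorems 6.3 and 6.5]{AGKT}}]\label{th:source}
Let $\bA$ be a lift of a $\pd$ matrix $A$. The signed valuations of the eigenvalues of $\bA$ are $a_{11},\dots,a_{nn}$, with multiplicities. Suppose that $a_{kk}$ occurs only once on the diagonal, and let $v^{(k)}$ be the $k$-th column of $(a_{kk}I\ominus A)^\adj$. Then the corresponding eigenvector $\bv$, normalized by $\bv_k=1$, satisfies $\sv(\bv)\bal(v^{(k)}_k)^{-1}v^{(k)}$, with equality if $v^{(k)}$ is signed.
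\end{theorem}

We also use the following fact from \cite[\S3.3.3]{AGKT}.

\begin{proposition}\label{pr:unique}
Let $\gamma$ be an $\smax$-eigenvalue of a square matrix $A$. If a column of $(\gamma I\ominus A)^\adj$ is signed and nonzero, then it is, up to a scalar, the only $\smax$-eigenvector for $\gamma$.
\end{proposition}

\section{Eigenpairs of positive semidefinite lifts}\label{sec:psd}

\subsection{The bottleneck path criterion}

Let $N$ be a finite set and $R\subseteq N$. Let $C=(c_{ij})\in(\smax^\vee)^{N\times N}$ be symmetric, with diagonal entries in $\smax^\oplus$. For distinct $i,j\in R$, set
\[
\mu_{ij}=\min(|c_{ij}|,c_{ii},c_{jj}).
\]
Let $G$ be the graph on $R$ whose edges are the pairs $\{i,j\}$ with $c_{ij}<\zero$, and give such an edge the \emph{capacity} $\mu_{ij}$. The capacity of a path is the least capacity of its edges. For distinct $i,k\in R$, let $\kappa(i,k)$ be the greatest capacity of a path from $i$ to $k$, or $\zero$ if there is no path.

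\begin{definition}\label{def:adm}
The pair $(C,R)$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] $\kappa(i,j)\ge\mu_{ij}$ for all distinct $i,j\in R$.
\item[(A2)] For all $i\in R$ and $j\in N$ with $c_{ij}\ne\zero$, including $j=i$, there is $k\in R$ such that $c_{kj}$ and $c_{ij}$ have opposite signs, and
\[
|c_{kj}|\ge|c_{ij}|,\qquad \kappa(i,k)\,c_{jj}\ge c_{ij}^2 .
\]
\end{enumerate}
\end{definition}

Now let $A$ be an $n\times n$ $\psd$ matrix, let $\gamma\in\smax^\oplus$, and let $v\in(\smax^\vee)^n$ be nonzero. Put $u_i=v_i$ if $v_i\ne\zero$, and $u_i=\unit$ otherwise. The \emph{bordered pair} $(C,R)$ of $(A,\gamma,v)$ is given by $N=\{0,1,\dots,n\}$, $R=\{0\}\cup\{i:v_i\ne\zero\}$ and
\begin{equation}\label{eq:border}
c_{00}=\gamma\bigoplus_iv_i^2,\qquad c_{0i}=c_{i0}=\ominus\gamma v_i^2,\qquad c_{ij}=u_ia_{ij}u_j\qquad(1\le i,j\le n).
\end{equation}

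\begin{theorem}\label{th:psd}
Let $A$ be a $\psd$ matrix, $\gamma\in\smax^\oplus$, and $v\in(\smax^\vee)^n\setminus\{\zero\}$. Then $(\gamma,v)$ is the signed valuation of an eigenpair of a positive semidefinite lift of $A$ if and only if the bordered pair of $(A,\gamma,v)$ is admissible. The lift can be chosen positive definite if and only if, in addition, $\gamma$ and all the $a_{ii}$ are nonzero.
\end{theorem}

The Floyd--Warshall algorithm computes all the $\kappa(i,k)$, so the criterion can be checked with $O(n^3)$ operations in $\Gamma$. We deduce the theorem from two lemmas on Gram matrices of vectors with a prescribed linear relation.

\subsection{Gram matrices with a prescribed kernel vector}

Let $\mathbf 1_R\in\cL^N$ be the indicator vector of $R$. When $R=N$, a symmetric matrix annihilating $\mathbf 1_R$ is the Laplacian of a graph with signed weights. The relation between the inertia of such a Laplacian and the connectivity of the edges of each sign was studied by Bronski and DeVille \cite{BD}. Here connectivity matters at every scale, and the valuations of the diagonal entries are prescribed too.

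\begin{lemma}\label{lem:nec}
If $C$ has a positive semidefinite lift $\bC$ with $\bC\mathbf 1_R=0$, then $(C,R)$ is admissible.
\end{lemma}

\begin{proof}
Write $\bC_{ij}=\langle x_i,x_j\rangle$ with $x_i\in\cL^N$, and put $x_U=\sum_{i\in U}x_i$ for $U\subseteq N$. Then $x_R=0$. Set $\nu(x)=\val\langle x,x\rangle$. The Cauchy--Schwarz inequality gives $(\val\langle x,y\rangle)^2\le\nu(x)\nu(y)$, and hence $\nu(x+y)\le\max(\nu(x),\nu(y))$.

Fix $\theta\in\Gamma$. Let $G_\theta$ be the graph on $R$ formed by the edges of capacity at least $\theta$, and let $H=\{i\in R:c_{ii}\ge\theta\}$. We claim that
\begin{enumerate}
\item[(i)] $\nu(x_U)<\theta$ for every connected component $U$ of $G_\theta$;
\item[(ii)] $|c_{ij}|<\theta$ whenever $i,j\in H$ lie in different components.
\end{enumerate}
A node of $R\setminus H$ is isolated in $G_\theta$, and (i) is clear for it. Since $x_H=-x_{R\setminus H}$, we have $\nu(x_H)<\theta$. Now
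\[
\langle x_H,x_H\rangle=\sum_{U}\langle x_U,x_U\rangle+\sum_{(i,j)}\bC_{ij},
\]
where $U$ runs over the components contained in $H$, and $(i,j)$ over the ordered pairs of nodes of $H$ in different components. Each negative term $\bC_{ij}$ has valuation less than $\theta$, since otherwise $\{i,j\}$ would be an edge of $G_\theta$. So the sum of the nonnegative terms has valuation less than $\theta$. By convexity, so does each of them. This proves the claim.

To prove (A1), we may assume $\mu_{ij}\ne\zero$ and take $\theta=\mu_{ij}$. Then $i,j\in H$ and $|c_{ij}|\ge\theta$, so $i$ and $j$ lie in the same component by (ii).

To prove (A2), let $i\in R$ and $c_{ij}\ne\zero$. Then $x_j\ne0$, so we can take $\theta=c_{ij}^2c_{jj}^{-1}$. Let $U$ be the component of $i$ in $G_\theta$. By (i),
\[
\Bigl(\val\sum_{k\in U}\bC_{kj}\Bigr)^2\le\nu(x_U)\,c_{jj}<c_{ij}^2 .
\]
Property~\ref{pr:sum}(b) gives $k\in U$ such that $c_{kj}$ has sign opposite to $c_{ij}$ and $|c_{kj}|\ge|c_{ij}|$. Since $k\in U$, we have $\kappa(i,k)\ge\theta$.
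\end{proof}

For the converse, we realize each entry of $C$ by a quadratic form in at most three variables, and we dominate all these forms by one Laplacian. Bounding a form by routing it along paths is a standard device in the support theory of preconditioners \cite{BH}.

\begin{lemma}\label{lem:suf}
Suppose that $(C,R)$ is admissible and that $c_{ij}^2\le c_{ii}c_{jj}$ for all $i,j\in N\setminus R$. Then $C$ has a positive semidefinite lift $\bC$ with $\bC\mathbf 1_R=0$.
\end{lemma}

\begin{proof}
\emph{A reference form.} Choose lifts $\mathbf m_{ik}$ of the capacities $\mu_{ik}$ and lifts $\mathbf d_j$ of the entries $c_{jj}$. Define
\[
q_0(y)=\sum_{\{i,k\}\text{ edge of }G}\mathbf m_{ik}(y_i-y_k)^2+\sum_{j\notin R}\mathbf d_jy_j^2,\qquad y\in\cL^N .
\]
This form is positive semidefinite and vanishes at $\mathbf 1_R$. The off-diagonal entries of its matrix conform to those of $C$. Moreover,
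\begin{equation}\label{eq:diag}
\sv(q_0(e_i))=c_{ii}\qquad(i\in N).
\end{equation}
This is clear for $i\notin R$. For $i\in R$, all edges at $i$ have capacity at most $c_{ii}$. If $c_{ii}\ne\zero$, then (A2) with $j=i$ gives a path from $i$ of capacity at least $c_{ii}$, so one edge at $i$ has capacity $c_{ii}$.

Call a linear form $\ell$ \emph{controlled} if there is $K\in\cO$ such that $\ell(y)^2\le Kq_0(y)$ for all $y$. Since $(\ell+\ell')^2\le2\ell^2+2\ell'^2$, a sum of controlled forms is controlled. For $s\in\cL$, the following forms are controlled:
\begin{equation}\label{eq:control}
\begin{aligned}
&s\,y_j&&\text{if } j\notin R\text{ and }\val(s)^2\le c_{jj},\\
&s\,(y_i-y_k)&&\text{if } i,k\in R\text{ and }\val(s)^2\le\kappa(i,k).
\end{aligned}
\end{equation}
For the second one, write $y_i-y_k$ as a sum of differences along a path of greatest capacity.

\emph{One form for each entry.} Let $\{i,j\}$ be a pair of distinct indices with $c_{ij}\ne\zero$, and let $\bc$ be a lift of $c_{ij}$. We construct a product $q_{ij}$ of two controlled forms whose symmetric matrix has $\bc$ in position $(i,j)$, and all of whose off-diagonal entries conform to those of $C$. Up to exchanging $i$ and $j$, there are four cases. In Cases 1, 2 and 4, the hypotheses force $c_{jj}\ne\zero$, and we choose $s$ with $\val(s)^2=c_{jj}$.

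\emph{Case 1: $i,j\notin R$.} Take $q_{ij}=(2\bc s^{-1}y_i)(sy_j)$. Both factors are controlled, since $c_{ij}^2c_{jj}^{-1}\le c_{ii}$.

\emph{Case 2: $i\in R$ and $j\notin R$.} Let $k$ be given by (A2), and take
\[
q_{ij}=\bigl(2\bc s^{-1}(y_i-y_k)\bigr)(sy_j).
\]
Both factors are controlled by \eqref{eq:control}. Up to symmetry, the only other nonzero entry is $-\bc$, in position $(k,j)$. It conforms to $c_{kj}$.

\emph{Case 3: $i,j\in R$ and $|c_{ij}|\le\min(c_{ii},c_{jj})$.} Take $q_{ij}=-\bc(y_i-y_j)^2$. By (A1) we have $\kappa(i,j)\ge|c_{ij}|$, so $q_{ij}$ is, up to sign, the square of a controlled form.

\emph{Case 4: $i,j\in R$, $c_{jj}\le c_{ii}$ and $c_{jj}<|c_{ij}|$.} Let $k$ be given by (A2). Then $k\ne i$ because of the signs, and $k\ne j$ because $|c_{kj}|>c_{jj}$. Take
\[
q_{ij}=\bc(y_k-y_j)^2-\bc(y_i-y_j)^2
=\bigl(\bc s^{-1}(y_k-y_i)\bigr)\bigl(s(y_k-y_i)+2s(y_i-y_j)\bigr).
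\]
By (A2) we have $\kappa(i,k)\ge c_{ij}^2c_{jj}^{-1}>c_{jj}$, and by (A1) we have $\kappa(i,j)\ge c_{jj}$. So both factors are controlled. Up to symmetry, the nonzero off-diagonal entries are $\bc$ in position $(i,j)$ and $-\bc$ in position $(k,j)$, as required.

\emph{Conclusion.} Let $q_1$ be the sum of all the $q_{ij}$. Since $\pm2\ell\ell'\le\ell^2+\ell'^2$, there is $K\in\cO$, with $K\ge1$, such that $-Kq_0\le q_1\le Kq_0$. Note that $K$ is a unit. Let $\bC$ be the matrix of $q=q_1+2Kq_0$. Then
\[
Kq_0\le q\le3Kq_0 .
\]
Hence $\bC$ is positive semidefinite and $q(\mathbf 1_R)=0$, so $\bC\mathbf 1_R=0$. The same inequalities and \eqref{eq:diag} give $\sv(\bC_{ii})=c_{ii}$. For $i\ne j$, the entry $\bC_{ij}$ is a sum of elements conforming to $c_{ij}$, and one of them lifts $c_{ij}$ if $c_{ij}\neq\zero$. By Property~\ref{pr:sum}(a), $\bC$ lifts $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:psd}]
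Given a lift $\bv$ of $v$, put $\bu_i=\bv_i$ if $v_i\ne\zero$, and $\bu_i=1$ otherwise.

Suppose that $\bA$ is a positive semidefinite lift of $A$ and that $\bA\bv=\lambda\bv$, where $(\lambda,\bv)$ lifts $(\gamma,v)$. Let $P$ be the $n\times(n+1)$ matrix $(-\bv\mid\diag(\bu))$, and let $\bC=P^T\bA P$. Then
\[
\bC_{00}=\lambda\sum_i\bv_i^2,\qquad\bC_{0i}=-\lambda\bv_i^2,\qquad\bC_{ij}=\bu_i\bA_{ij}\bu_j .
\]
So $\bC$ is a positive semidefinite lift of \eqref{eq:border}. Since $P\mathbf 1_R=0$, Lemma~\ref{lem:nec} shows that $(C,R)$ is admissible.

Conversely, suppose that $(C,R)$ is admissible. Since $A$ is $\psd$, Lemma~\ref{lem:suf} applies and gives a lift $\bC$. Choose a lift $\lambda$ of $\gamma$. There is a lift $\bv$ of $v$ with $\bC_{0i}=-\lambda\bv_i^2$ for all $i\ge1$: take square roots if $\lambda\ne0$, and any lift otherwise. Then $\bA_{ij}=\bC_{ij}/(\bu_i\bu_j)$ defines a positive semidefinite lift of $A$. The $i$-th coordinate of $\bC\mathbf 1_R$ is $\bu_i((\bA\bv)_i-\lambda\bv_i)$, so $\bA\bv=\lambda\bv$.

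Finally, a positive definite matrix has nonzero eigenvalues and diagonal entries. If $\gamma$ and the $a_{ii}$ are nonzero, we may replace $\bA$ and $\lambda$ by $\bA+\varepsilon I$ and $\lambda+\varepsilon$, where $\varepsilon>0$ and $\val(\varepsilon)\le\min(\gamma,a_{11},\dots,a_{nn})$. This changes no signed valuation.
\end{proof}

\begin{example}
For $0<s\le3$, let
\[
A=\begin{pmatrix}0&\ominus0&-3\\ \ominus0&0&\zero\\ -3&\zero&-4\end{pmatrix},\qquad\gamma=-s,\qquad v=(0,0,s-3)^T .
\]
The pair $(\gamma,v)$ always comes from a symmetric lift. Indeed, take $\lambda=t^{-s}$, $\bv=(1,1,t^{s-3})^T$, $\bA_{12}=-1$ and $\bA_{33}=t^{-4}$, and solve $\bA\bv=\lambda\bv$ for $\bA_{13}$, $\bA_{22}$ and $\bA_{11}$.

In the bordered pair, $c_{13}=s-6$, $c_{03}=\ominus(s-6)$ and $c_{33}=2s-10$. We find $\kappa(1,2)=0$, $\kappa(0,1)=\kappa(0,2)=-s$, and $\kappa(i,3)=2s-10$ for $i\ne3$. For $(i,j)=(1,3)$, condition (A2) forces $k=0$ and reads $s-10\ge2s-12$, that is, $s\le2$. When $s\le2$, the other conditions hold too. So $(\gamma,v)$ comes from a positive definite lift exactly when $s\le2$.
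\end{example}

\section{Eigenpairs of symmetric lifts}\label{sec:sym}

\subsection{A criterion without positivity}

\begin{theorem}\label{th:sym}
Let $A\in(\smax^\vee)^{n\times n}$ be symmetric, $\gamma\in\smax^\vee$, and $v\in(\smax^\vee)^n\setminus\{\zero\}$. Write $A\ominus\gamma I=(b_{ij})$. Then $(\gamma,v)$ is the signed valuation of an eigenpair of a lift of $A$ if and only if $Av\bal\gamma v$ and
\begin{equation}\label{eq:Q}
Q_y:=\bigoplus_{i,j}\sgn(y_i+y_j)\,v_ib_{ij}v_j\bal\zero\qquad\text{for all }y\in\{-1,0,1\}^n .
\end{equation}
For $\Gamma=\mathbb Q$, these conditions can be checked in polynomial time.
\end{theorem}

The proof makes the eigenvector equation linear by a change of variables. The signed valuations of a linear space are governed by its oriented matroid, as in \cite{AKW}. We give a direct argument for the space at hand.

\begin{proof}
If $\bA\bv=\lambda\bv$ with $\bA$ symmetric, then $\sum_{i,j}(y_i+y_j)\bv_i(\bA-\lambda I)_{ij}\bv_j=0$ for every $y$. So the conditions are necessary, by Property~\ref{pr:sum}(c).

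Assume now that they hold. Let $(m_\alpha)_{\alpha\in E}$ be the family of the nonzero elements in the following list, each with an associated vector $\chi_\alpha\in\mathbb Q^n$:
\[
v_ia_{ij}v_j\ \ (i<j),\ \text{ with }e_i+e_j;\qquad a_{ii}v_i^2,\ \text{ with }e_i;\qquad\ominus\gamma v_i^2,\ \text{ with }e_i .
\]
Let $\sigma_\alpha=\pm1$ be the sign of $m_\alpha$. We have $Q_y=\bigoplus_\alpha\sgn\langle y,\chi_\alpha\rangle\,m_\alpha$. Fix $\beta\in E$ and put $E_\beta=\{\alpha:|m_\alpha|\ge|m_\beta|\}$. We claim that there is $z^\beta\in\mathbb Q^E$, supported on $E_\beta$, such that
\begin{equation}\label{eq:LP}
z^\beta\ge0,\qquad z^\beta_\beta=1,\qquad\sum_\alpha z^\beta_\alpha\sigma_\alpha\chi_\alpha=0 .
\end{equation}
Otherwise, Farkas' lemma gives $w\in\mathbb Q^n$ with $\sigma_\alpha\langle w,\chi_\alpha\rangle\ge0$ for all $\alpha\in E_\beta$, and with strict inequality for $\alpha=\beta$. Let $\rho>0$ be the largest absolute value of a coordinate of $w$ on the support of $\chi_\beta$. Put $y_i=1$ if $w_i\ge\rho$, $y_i=-1$ if $w_i\le-\rho$, and $y_i=0$ otherwise. This rounding is odd and nondecreasing, so $y$ satisfies the same weak inequalities as $w$. By the choice of $\rho$, it also satisfies the strict one. Hence $Q_y$ has a term of modulus at least $|m_\beta|$, and all such terms are positive. This contradicts \eqref{eq:Q} and proves the claim.

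Choose a lift $\tau_\beta$ of each $|m_\beta|$, and put $x_\alpha=\sigma_\alpha\sum_\beta\tau_\beta z^\beta_\alpha$. Then $\sum_\alpha x_\alpha\chi_\alpha=0$, and $x_\alpha$ lifts $m_\alpha$ by Property~\ref{pr:sum}(a). Choose a lift $\lambda$ of $\gamma$. If $\lambda\ne0$, choose the lift $\bv$ of $v$ so that $-\lambda\bv_i^2$ is the number $x_\alpha$ attached to $\ominus\gamma v_i^2$ whenever $v_i\ne\zero$. If $\lambda=0$, choose any lift. For $i,j$ in the support of $v$ with $a_{ij}\ne\zero$, define $\bA_{ij}=\bA_{ji}$ so that $\bv_i\bA_{ij}\bv_j$ is the number attached to $v_ia_{ij}v_j$. The relation $\sum_\alpha x_\alpha\chi_\alpha=0$ then says that $(\bA\bv)_i=\lambda\bv_i$ whenever $v_i\ne\zero$.

If $v_j=\zero$, then $\bigoplus_ia_{ji}v_i\bal\zero$. By Property~\ref{pr:sum}(c), we can choose lifts $\bA_{ji}=\bA_{ij}$, for $i$ in the support of $v$, so that $(\bA\bv)_j=0$. Each of these entries affects only the $j$-th equation. The remaining entries are lifted arbitrarily.

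We have also shown that, when $Av\bal\gamma v$, condition \eqref{eq:Q} is equivalent to the feasibility of the $O(n^2)$ linear programs \eqref{eq:LP}. This gives the last assertion.
\end{proof}

\begin{example}
Condition \eqref{eq:Q} cannot be omitted. Let $A$ be the symmetric $4\times4$ matrix with $a_{13}=a_{24}=0$, $a_{14}=a_{23}=\ominus0$, $a_{11}=-1$, and all other entries on or above the diagonal equal to $\zero$. Then $\gamma=-2$ and $v=(0,0,0,0)^T$ satisfy $Av\bal\gamma v$. However, for $y=(1,1,-1,-1)$, the sum $Q_y=a_{11}$ is not balanced.
\end{example}

\subsection{The tropical positive definite case}

\begin{corollary}\label{cor:pd}
Let $A$ be a $\pd$ matrix, $\gamma\in\smax^\vee$, and $v\in(\smax^\vee)^n\setminus\{\zero\}$. Then $(\gamma,v)$ is the signed valuation of an eigenpair of a positive definite lift of $A$ if and only if $Av\bal\gamma v$.
\end{corollary}

\begin{proof}
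All lifts of $A$ are positive definite, so it suffices to deduce \eqref{eq:Q} from $Av\bal\gamma v$. Put $m_{ij}=v_ib_{ij}v_j$. Each row sum $\bigoplus_lm_{il}$ is balanced. Since $|b_{ii}|\ge a_{ii}$, we have $|m_{il}|^2<|m_{ii}||m_{ll}|$ whenever $i\ne l$ and $m_{il}\ne\zero$.

Fix $y$ and assume that $\mu=|Q_y|$ is nonzero. By symmetry, we can choose $i,j$ with $y_i\ne0$, $y_i+y_j\ne0$ and $|m_{ij}|=\mu$. Every $l$ with $y_l\ne0$ satisfies $|m_{ll}|\le\mu$. Therefore $|m_{il}|<\mu$ whenever $y_i+y_l=0$. All the other terms of the $i$-th row sum occur in $Q_y$, with the common factor $\sgn(y_i)$. Their sum is $\mu^\circ$, so $Q_y=\mu^\circ$.
\end{proof}

\begin{example}\label{ex:box}
The corollary sharpens Theorem~\ref{th:source} even for simple eigenvalues. Adding a row and a column to an example of \cite[\S5.1]{AGKT}, take
\[
A=\begin{pmatrix}3&\ominus2&0&\zero\\ \ominus2&2&1&\zero\\ 0&1&1&0\\ \zero&\zero&0&0\end{pmatrix},\qquad
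(v^{(1)}_1)^{-1}v^{(1)}=\begin{pmatrix}0\\ \ominus(-1)\\ (-3)^\circ\\ (-6)^\circ\end{pmatrix}.
\]
Theorem~\ref{th:source} bounds the last two coordinates of the normalized leading eigenvector separately. By Corollary~\ref{cor:pd}, the signed valuations that occur are exactly the vectors $(0,\ominus(-1),x,(-3)\odot x)^T$, with $x$ signed and $|x|\le-3$. Here $\odot$ is the product of $\smax$.
\end{example}

\section{Spectral data common to all lifts}\label{sec:all}

In this section, $A\in(\smax^\vee)^{n\times n}$ is an arbitrary symmetric matrix.

\subsection{Eigenvalues and their multiplicities}

Let $\Sigma(A)$ be the set of all $\gamma$ for which some $v$ satisfies the conditions of Theorem~\ref{th:sym}. By that theorem, it is the set of signed valuations of eigenvalues of lifts of $A$. In particular, it consists of $\smax$-eigenvalues.

For $\theta\in\smax^\vee$, write $A\ominus\theta I=(b_{ij})$. Call a permutation $\pi$ \emph{$\theta$-optimal} if it maximizes $\prod_i|b_{i\pi(i)}|$ and all its cycles of even length are transpositions. Such a permutation exists. Indeed, the edges of an even cycle split into two matchings, and the transpositions of one of them have total weight at least that of the cycle, in modulus. Here the weight of a cycle is the product of the $b_{i\pi(i)}$ along it. For a cycle $\sigma$ of length $2k+1\ge1$ with nonzero signed weight, put $\epsilon(\sigma)=(-1)^k$ if the weight is positive, and $\epsilon(\sigma)=-(-1)^k$ if it is negative.

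\begin{theorem}\label{th:count}
Let $\theta\notin\Sigma(A)$ and let $\pi$ be $\theta$-optimal. Then all cycles of $\pi$ have nonzero signed weights. Every lift of $A$ has exactly
\begin{equation}\label{eq:count}
\frac12\Bigl(n+\sum_{\sigma}\epsilon(\sigma)\Bigr)
\end{equation}
eigenvalues with signed valuation greater than $\theta$, counted with multiplicities, where $\sigma$ runs over the cycles of $\pi$ of odd length.

The signed valuations of the eigenvalues, with multiplicities, are the same for all lifts if and only if $\Sigma(A)$ is finite. In that case they are given by the jumps of \eqref{eq:count}.
\end{theorem}

This is a valued counterpart of the results of Hall, Li and Wang \cite{HLW} and of Kakimura and Iwata \cite{KI} on the inertia of sign-nonsingular symmetric matrices.

\begin{proof}
Let $\mathcal B$ be the set of matrices $\bA-\diag(\lambda_1,\dots,\lambda_n)$, where $\bA$ lifts $A$ and each $\lambda_i$ lifts $\theta$. This set is convex. A congruence by a diagonal matrix of positive units makes all the $\lambda_i$ equal. Since $\theta\notin\Sigma(A)$, all matrices of $\mathcal B$ are therefore nonsingular, and so they have the same signature. We must show that it equals $\sum_\sigma\epsilon(\sigma)$.

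Choose $\bB\in\mathcal B$ with $\val(\bB_{ij})=|b_{ij}|$ for all $i,j$. When $b_{ii}$ is balanced and nonzero, the sign of $\bB_{ii}$ can be chosen freely. Put $p=\prod_i|b_{i\pi(i)}|$. Then $p\ne\zero$, because $\bB$ is nonsingular. Let $\bB_0$ be obtained from $\bB$ by keeping only the entries in positions $(i,\pi(i))$ and $(\pi(i),i)$. It is block diagonal, with one block for each cycle. The determinant of a block is the product of the entries along the cycle, multiplied by $1$, $-1$ or $2$ according as the length is $1$, $2$, or odd and at least $3$. Hence $\val(\det\bB_0)=p$.

Put $\bB_s=\bB_0+s(\bB-\bB_0)$. By the optimality of $\pi$, the polynomial $s\mapsto\det\bB_s/\det\bB_0$ has coefficients in $\cO$, and its constant term is $1$. So it has no zero on $[0,s_0]$ for some positive unit $s_0$. As $\bB_{s_0}\in\mathcal B$, the signature we seek is that of $\bB_0$.

A block of size $1$ contributes the sign of its entry, and a block of size $2$ contributes $0$. Consider a block of size $2k+1\ge3$. Deleting one index leaves the matrix of a path on $2k$ nodes, with zero diagonal. This matrix is nonsingular and similar to its opposite, so it has signature $0$ and a determinant of sign $(-1)^k$. Taking the Schur complement shows that the block contributes $\epsilon(\sigma)$. Finally, no fixed point of $\pi$ has balanced weight, since the two choices of sign would give two different signatures in $\mathcal B$. This proves the first part.

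If all lifts have the same signed valuations of eigenvalues, then $\Sigma(A)$ is finite. Conversely, suppose that $\Sigma(A)$ is finite. The order of $\smax^\vee$ is dense and has no endpoints. So each $\gamma\in\Sigma(A)$ is the only element of $\Sigma(A)$ in some interval $[\theta',\theta'']$ with $\theta'<\gamma<\theta''$. In every lift, its multiplicity is the difference of the values of \eqref{eq:count} at $\theta'$ and $\theta''$.
\end{proof}

\begin{example}
Let $A$ be $\pd$, and suppose that $\theta$ is not a diagonal entry. The identity is then the only permutation of maximal weight, so $\theta\notin\Sigma(A)$, and \eqref{eq:count} counts the entries $a_{ii}>\theta$. This is the eigenvalue part of Theorem~\ref{th:source}.

For an indefinite example, let $n=3$, with diagonal entries $\zero$ and all other entries $\unit$. The $\smax$-eigenvalues are $\unit$ and $\ominus\unit$. For $|\theta|<\unit$, a $3$-cycle is optimal and \eqref{eq:count} equals $1$. So the eigenvalues of every lift have signed valuations $\unit,\ominus\unit,\ominus\unit$.
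\end{example}

Among positive definite lifts, the eigenvalue part of Theorem~\ref{th:source} has a converse.

\begin{proposition}
Let $A$ be $\psd$ with nonzero diagonal entries. If the valuations of the eigenvalues are the same for all positive definite lifts, then $A$ is $\pd$.
\end{proposition}

\begin{proof}
Suppose that $A$ is not $\pd$. Write a lift as $D+F$, where $D$ is its diagonal part. The matrix $D^{-1/2}FD^{-1/2}$ has zero diagonal and entries in $\cO$, one of which is a unit. So its eigenvalues lie in $\cO$ and, by interlacing, the least one is $-s_0$ for a positive unit $s_0$. For $0<\varepsilon\le1$, the matrix $(s_0+\varepsilon)D+F$ is a positive definite lift of $A$. Its determinant has valuation $\val(\det D)$ if $\varepsilon=1$, and a smaller valuation if $\val(\varepsilon)<\unit$.
\end{proof}

\subsection{Eigenvectors of generic symmetric matrices}

Let $E$ be the set of positions $(i,j)$ with $i\le j$ and $a_{ij}\ne\zero$. We call $A$ \emph{generic} if there is no relation $\prod_{e\in E}|a_e|^{z_e}=\unit$ with integers $z_e\in[-4n,4n]$ that are not all zero. For $\Gamma=\R$, this excludes finitely many hyperplanes.

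\begin{theorem}\label{th:generic}
Let $A$ be symmetric and generic, and let $\bA$ be any lift of $A$. Then $\sv$ induces a bijection from the nonzero eigenvalues of $\bA$, which are all simple, onto the nonzero $\smax$-eigenvalues of $A$. For each such $\smax$-eigenvalue $\gamma$, some column of $(\gamma I\ominus A)^\adj$ is signed and nonzero. Up to a scalar, this column is both the only $\smax$-eigenvector for $\gamma$ and the signed valuation of the corresponding eigenvector of $\bA$. If $\det A\ne\zero$, then all $n$ eigenvalues of $\bA$ are nonzero.
\end{theorem}

\begin{proof}
Let $X$ be the symmetric matrix with an indeterminate $X_e$ in each position $e\in E$ and zeros in the other positions on or above the diagonal. Put $M=\diag(Y_1,\dots,Y_n)-X$. Expand $\det M$ and the entries of $M^\adj$ into signed monomials, which we call terms. We need two observations.

First, two terms of one expansion with the same monomial have the same sign. Indeed, the variables $X_e$ of a term form disjoint cycles, including loops and doubled edges, together with one path in the case of an off-diagonal entry of $M^\adj$. The sign of the term is $-1$ raised to the number of these cycles, and the monomial determines this number. By genericity, it follows that $\det A$ is signed. This gives the last assertion of the theorem.

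Second, give $X_{ij}$ the degree $e_i+e_j$ and $Y_i$ the degree $2e_i$. Each expansion is then homogeneous. An exponent vector of degree zero vanishes as soon as its $X$-part does.

Let $\gamma$ be a nonzero $\smax$-eigenvalue, and evaluate the terms at $X_e=a_e$ and $Y_i=\gamma$. Call a term \emph{dominant} if its modulus is maximal in its expansion. Call the difference $z$ of the exponent vectors of two dominant terms of one expansion a \emph{tie}, and let $m(z)$ be the sum of its $Y$-coordinates. A tie has degree zero and satisfies
\[
|\gamma|^{m(z)}\prod_e|a_e|^{z_e}=\unit,\qquad -2\le z_e\le2,\qquad -n\le m(z)\le n .
\]
By genericity and the second observation, $m(z)=0$ implies $z=0$, and any two ties satisfy $m(z')z=m(z)z'$.

The determinant of $\gamma I\ominus A$ is balanced, and it is nonzero because $\gamma^n$ is one of its terms. So it has two dominant terms with opposite values. Their monomials differ, by the first observation, and they give a tie $z$ with $m(z)\ne0$. Choose $j$ such that the $Y_j$-coordinate of $z$ is nonzero. The relation $m(z')z=m(z)z'$ shows that
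\begin{equation}\label{eq:tie}
\text{every tie whose $Y_j$-coordinate vanishes is zero.}
\end{equation}

The $j$-th column of $M^\adj$ does not involve $Y_j$. By \eqref{eq:tie}, the dominant terms of any one of its entries are all equal. So the $j$-th column $w$ of $(\gamma I\ominus A)^\adj$ is signed, and $w_j\ne\zero$ because $\gamma^{n-1}$ is one of its terms. By Property~\ref{pr:sum}(a), the $j$-th column of $(xI-\bA)^\adj$ lifts $w$ for every lift $x$ of $\gamma$. In particular, the matrix obtained from $\bA$ by deleting row and column $j$ has no eigenvalue with signed valuation $\gamma$. The lifts of $\gamma$ form a convex set. By interlacing, $\bA$ has at most one eigenvalue in this set, counted with multiplicity.

By \eqref{eq:tie} again, $\det M$ has exactly two dominant monomials, one containing $Y_j$ and one not. Thus
\[
\det(xI-\bA)=\alpha x^p+\beta x^q+r(x),\qquad p\ne q,
\]
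where, for every lift $x$ of $\gamma$, the ratio $-\alpha x^p/(\beta x^q)$ is a positive unit and $\val(r(x))<\val(\beta x^q)$. Multiplying $x$ by a positive unit, we can make this ratio equal to $2$ or to $1/2$. The determinant has opposite signs at these two points. So $\bA$ has an eigenvalue $\lambda$ with $\sv(\lambda)=\gamma$.

The $j$-th column of $(\lambda I-\bA)^\adj$ is an eigenvector for $\lambda$, and it lifts $w$. Uniqueness of the $\smax$-eigenvector follows from Proposition~\ref{pr:unique}. Since every nonzero eigenvalue of $\bA$ lifts a nonzero $\smax$-eigenvalue, the proof is complete.
\end{proof}

\section{Complexity of the joint problems}\label{sec:hard}

In this section, $\cL$ is the field of real Puiseux series and all inputs have integer moduli. A problem is \emph{$\exists\R$-hard} if the existential theory of the reals reduces to it in polynomial time. Such a problem is NP-hard.

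\begin{theorem}\label{th:hard}
\leavevmode
\begin{enumerate}
\item[(i)] Given a $\pd$ matrix $A$ with distinct diagonal entries and $r$ signed vectors, consider the problem of deciding whether they are the signed valuations of eigenvectors for the $r$ largest eigenvalues of a single lift of $A$. It is solvable in polynomial time for $r=1$, NP-hard for $r=2$, and $\exists\R$-hard for $r=3$.
\item[(ii)] Given a $\psd$ matrix $A$, it is NP-hard to decide whether some positive definite lift has an eigenvalue with a given valuation. It is $\exists\R$-hard to decide whether the eigenvalues of some positive definite lift have a given list of $n$ valuations.
\end{enumerate}
\end{theorem}

Part (ii) explains why Theorem~\ref{th:psd} is stated for pairs: the eigenvector cannot be eliminated efficiently unless $\mathrm P=\mathrm{NP}$. We first put three classical hardness results in a common form. The use of circuit or cocircuit patterns to encode realizability is standard; see \cite[\S7]{DSS} for a tropical instance.

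\begin{lemma}\label{lem:patterns}
Let $S\in\{-1,0,1\}^{q\times m}$ and $X\in\{-1,0,1\}^{m\times r}$ be given.
\begin{enumerate}
\item[(a)] Deciding whether some real matrix $Z$ with sign pattern $S$ has $\dim\ker Z\ge r$ is NP-hard for $r=1$ and $\exists\R$-hard for $r=3$.
\item[(b)] Deciding whether there are real matrices $Z$ and $Y$, with sign patterns $S$ and $X$, such that $ZY=0$ is NP-hard for $r=2$ and $\exists\R$-hard for $r=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $r=1$ of (a) is the theorem of Klee, Ladner and Manber \cite{KLM} on the recognition of L-matrices.

For $r=3$, we use the theorem of Mn\"ev and Shor \cite{Mnev,Shor} that realizability of oriented matroids of rank $3$ is $\exists\R$-hard. Take such an oriented matroid on $\{1,\dots,m\}$, with basis $\{1,2,3\}$. Let the rows of $S$ be its $O(m^4)$ signed circuits. Let the first three rows of $X$ form the identity matrix, and let each other row consist of the signs of the coordinates in this basis that the fundamental circuit prescribes. A realization, written in this basis, gives $Z$ and $Y$ as in (b), and so a solution of (a). Conversely, a solution of either problem gives $ZY=0$, where $Z$ has pattern $S$ and $Y\in\R^{m\times3}$ has rank $3$. For any basis $B$, the fundamental circuits express all rows of $Y$ in terms of those indexed by $B$, so the latter are independent. It follows that the circuits are exactly the minimal dependent sets of rows of $Y$, with the prescribed signs. Thus $Y$ is a realization.

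For $r=2$, we use Opatrny's theorem \cite{Op} that the following problem is NP-complete: given triples $(a,b,c)$ of distinct elements of a finite set, is there a total order in which each $b$ lies between $a$ and $c$? Let $Y$ have one row $Y_o$ with pattern $(0,+)$, a row with pattern $(+,+)$ for each element, and a further row $Y_{b'}$ with pattern $(+,+)$ for each triple. For each triple, three rows of $S$ require that $Y_b$ and $Y_{b'}$ be combinations of $Y_a$ and $Y_c$, and that $Y_{b'}$ be a combination of $Y_b$ and $Y_o$, all with strictly positive coefficients. The last requirement says that $Y_{b'}$ has a greater slope than $Y_b$. So a suitable $Y_{b'}$ and suitable coefficients exist exactly when the slope of $Y_b$ lies strictly between those of $Y_a$ and $Y_c$. Such slopes exist for all triples at once if and only if the required order exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
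(i) The case $r=1$ follows from Theorem~\ref{th:source} and Corollary~\ref{cor:pd}. For $r=2,3$, we reduce from Lemma~\ref{lem:patterns}(b). Put $n=r+m+q$ and $\eta=t^{-n}$. Split $\diag(t^{-1},\dots,t^{-n})$ into consecutive blocks $\Lambda,D,D'$ of sizes $r,m,q$. Let $F$ be the skew-symmetric $r\times r$ matrix with ones above the diagonal. Put $H_0=\Lambda+\eta(F\Lambda-\Lambda F)$ and $W_0=\eta X\Lambda(I-\eta F)$, and define
\[
A=\sv\begin{pmatrix}H_0&W_0^T&0\\ W_0&D&\eta S^T\\ 0&\eta S&D'\end{pmatrix},\qquad
V=\sv\begin{pmatrix}I+\eta F\\ \eta X\\ 0\end{pmatrix}.
\]
The diagonal of $A$ is $(-1,\dots,-n)$ and its other entries have modulus at most $-n$, so $A$ is $\pd$. The prescribed vectors are the columns of $V$. If they lift to eigenvectors of one lift of $A$, then the coefficients of $\eta^2$ in the last $q$ equations give a solution of $ZY=0$.

Conversely, let $ZY=0$ be a solution. Write $O(\eta^2)$ for a matrix with entries in $\eta^2\cO$. Define
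\[
U=(I+\tfrac\eta2F)(I-\tfrac\eta2F)^{-1}(I-\eta^2Y^TY)^{1/2}.
\]
Then $U^TU=I-\eta^2Y^TY$ and $U^{\pm1}=I\pm\eta F+O(\eta^2)$. Put $W=\eta(Y\Lambda-DY)U^{-1}$ and $H=(U\Lambda-\eta W^TY)U^{-1}$. By construction,
\[
\begin{pmatrix}H&W^T&0\\ W&D&\eta Z^T\\ 0&\eta Z&D'\end{pmatrix}
\begin{pmatrix}U\\ \eta Y\\ 0\end{pmatrix}
=\begin{pmatrix}U\\ \eta Y\\ 0\end{pmatrix}\Lambda .
\]
The matrix $H$ is symmetric, because
\[
U^THU=\Lambda-\eta^2(Y^TY\Lambda+\Lambda Y^TY-Y^TDY).
\]
We have $H=H_0+O(\eta^2)$, and all entries of $H_0$ have valuation greater than $-2n$. So $\sv(H)=\sv(H_0)$. Likewise $\sv(U^{\pm1})=\sv(I\pm\eta F)$ and $\sv(Y\Lambda-DY)=\sv(X\Lambda)$. In each entry of the product $X\Lambda(I-\eta F)$, the nonzero summands have distinct valuations, so $\sv(W)=\sv(W_0)$. The displayed matrices therefore lift $A$ and $V$. By Theorem~\ref{th:source}, the diagonal entries of $\Lambda$ are the $r$ largest eigenvalues.

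(ii) We reduce from Lemma~\ref{lem:patterns}(a), with $r\le m$. Let $S'=(0\mid S)$ have an additional zero column, with index $0$. Let $J$ be the all-ones matrix of size $m+1$, and consider the $\psd$ matrix
\[
A=\sv\begin{pmatrix}J&t^{-1}S'^T\\ t^{-1}S'&t^{-2}I\end{pmatrix}.
\]
It suffices to prove that the following statements are equivalent, and to take $r=1$ and $r=3$.
\begin{enumerate}
\item[(1)] Some real matrix $Z$ with pattern $S$ has $\dim\ker Z\ge r$.
\item[(2)] The eigenvalues of some positive definite lift of $A$ have valuations $0$, $-1$ and $-2$, with multiplicities $m+1-r$, $r$ and $q$.
\item[(3)] Some positive definite lift of $A$ has at least $r$ eigenvalues of valuation $-1$.
\end{enumerate}
Assume (1). Let $\Pi$ be an orthogonal projector of $\R^m$ whose kernel is an $r$-dimensional subspace of $\ker Z$. The real matrix $T=J+\frac12\diag(0,\Pi)$ is positive semidefinite and has positive entries. Its kernel has dimension $r$ and is annihilated by $Z'=(0\mid Z)$. After multiplying $Z$ by a small positive real number, we have $Z'^TZ'\le T/4$ as quadratic forms. Let
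\[
\bA=\begin{pmatrix}T+t^{-1}I&t^{-1}Z'^T\\ t^{-1}Z'&t^{-2}I\end{pmatrix},\qquad\Delta=\diag(T+t^{-1}I,\;t^{-2}I).
\]
Then $\bA$ lifts $A$. The inequality $\pm2t^{-1}w^TZ'u\le2\|Z'u\|^2+\frac12t^{-2}\|w\|^2$ gives $\frac12\Delta\le\bA\le\frac32\Delta$. By the Courant--Fischer theorem, the eigenvalues of $\bA$ are positive and have the same valuations as those of $\Delta$. This proves (2), which implies (3).

Let $\bA$ be as in (3). The Courant--Fischer theorem, applied to the last $q$ coordinates, gives $q$ eigenvalues of valuation at most $-2$. So $\bA$ has at least $q+r$ eigenvalues of negative valuation. The matrix of its constant terms has the form $\diag(T,0)$, and its eigenvalues are the constant terms of those of $\bA$. Hence $\dim\ker T\ge r$. Now multiply the last $q$ rows and columns of $\bA$ by $t$ and take constant terms. This gives a real positive semidefinite matrix whose first block column consists of $T$ and $Z'=(0\mid Z)$, where $Z$ has pattern $S$. Semidefiniteness implies $\ker T\subseteq\ker Z'$. Since $T_{00}>0$, deleting the coordinate $0$ is injective on $\ker T$. Therefore $\dim\ker Z\ge r$, which is (1).
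\end{proof}

\end{document}
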